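\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline u}
\newcommand{\up}{\overline u}

\title{Semi-linear evolution equations\\ with quasi-monotone non-linearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arendt and Daners obtained extremal solutions, and convergence to extremal equilibria, for continuous quasi-increasing perturbations of the generator of a positive semigroup. They assume that the semigroup is compact or that the norm is order continuous. We replace this alternative by one weaker condition, order regularity. On Banach lattices we then show that their conclusions hold if and only if the equation is quasi-monotone. The non-linearity need not satisfy any Lipschitz or compactness condition, and need not be bounded. On separable lattices order regularity is necessary as well, once two scalar equations may be coupled to the problem. The method also gives Peano's existence theorem for quasi-monotone vector fields on a class of ordered Banach spaces that includes $L^p$, $1\le p<\infty$.
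\end{abstract}

\section{Introduction}
A sub-solution and a super-solution confine the dynamics of a parabolic equation to an order interval, where monotone iteration produces both solutions and equilibria. This technique goes back to the work of Sattinger \cite{Sa} and Amann \cite{Am}, among others. Arendt and Daners \cite{AD} carried it over to arbitrary positive semigroups. The iteration requires the non-linearity to become increasing after a linear shift. That is a one-sided Lipschitz condition, and it rules out as simple a term as $-\sqrt u$. In this paper we determine, on Banach lattices, exactly which continuous non-linearities have the properties established in \cite{AD}. We also determine what has to be asked of the semigroup.

Let $E$ be a real Banach space ordered by a closed normal cone $E_+$, and let $-A$ generate a positive $C_0$-semigroup $(S(t))_{t\ge0}$ on $E$. For an order interval $I=[\lo,\up]$, a map $F\in C(I,E)$ and $u_0\in I$ we consider
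\begin{equation}\label{eq:ivp}
  \dot u(t)+Au(t)=F(u(t))\quad(t>0),\qquad u(0)=u_0.
\end{equation}
Solutions are always mild solutions, that is, continuous $I$-valued functions with
\begin{equation}\label{eq:mild}
  u(t)=S(t)u_0+\int_0^tS(t-s)F(u(s))\,ds .
\end{equation}
For $x,f\in E$ we write $Ax\le f$ \emph{weakly} if $\langle A'v',x\rangle\le\langle v',f\rangle$ for all positive $v'\in D(A')$, and likewise for $\ge$. As in \cite{AD}, the end points of $I$ are a \emph{weak sub-} and a \emph{weak super-solution} if
\begin{equation}\label{eq:subsuper}
  A\lo\le F(\lo)\quad\text{and}\quad A\up\ge F(\up)\qquad\text{weakly.}
\end{equation}
The map $F$ is \emph{quasi-increasing} if $x\mapsto F(x)+\mu x$ is increasing for some $\mu\in\mathbb R$. We work with the following two notions.

\begin{definition}[Quasi-monotonicity]
Let $D\subseteq E$ and $F\colon D\to E$. We say that $F-A$ is \emph{quasi-monotone} on $D$ if
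\begin{equation}\label{eq:qm}
  \lim_{h\downarrow0}\frac1h\dist\Bigl(S(h)(y-x)+h\bigl(F(y)-F(x)\bigr),E_+\Bigr)=0
\end{equation}
for all $x\le y$ in $D$. If this holds with $A=0$, we call $F$ quasi-monotone.
\end{definition}

For $A=0$ this is the tangential form of Volkmann's condition \cite{Vo,RW}; in $\mathbb R^n$ it says that $F_i$ is increasing in $x_j$ for $j\ne i$. Conditions of the form \eqref{eq:qm} are familiar from invariance theory \cite{Pa,MS}. Quasi-increasing maps are quasi-monotone. If $F$ is quasi-monotone, then so is $F-A$; see Lemma~\ref{lem:criteria}.

\begin{definition}[Order regularity]
The semigroup is \emph{order regular} on $I$ if $(S(t)x_n)_{n\in\mathbb N}$ converges in norm for every $t>0$ and every monotone sequence $(x_n)$ in $I$.
\end{definition}

This is a version, localised to $I$, of order weak compactness in the sense of Dodds \cite{Do}. It holds if $E$ has order continuous norm, meaning that order bounded monotone sequences converge. It also holds if $S(t)$ is compact for all $t>0$, because by normality a monotone sequence with a convergent sub-sequence converges. Our main result reads as follows.

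\begin{theorem}\label{thm:main}
Let $F\in C(I,E)$ satisfy \eqref{eq:subsuper}, and let the semigroup be order regular on $I$. Consider the following assertions about solutions of \eqref{eq:ivp} on $[0,\infty)$.
\begin{enumerate}[\normalfont(i)]
\item For every $u_0\in I$ there are solutions $u_{\min}$ and $u_{\max}$ starting at $u_0$ such that $u_{\min}\le u\le u_{\max}$ for all solutions $u$ starting at $u_0$.
\item The maps $u_0\mapsto u_{\min}$ and $u_0\mapsto u_{\max}$ are increasing.
\item All solutions lie between the minimal solution $U_{\min}$ starting at $\lo$ and the maximal solution $U_{\max}$ starting at $\up$.
\item $U_{\min}$ increases and $U_{\max}$ decreases in time. As $t\to\infty$ they converge in norm to the smallest and the largest solution of $Av=F(v)$ in $I\cap D(A)$, respectively.
\end{enumerate}
Then we have:
\begin{enumerate}[\normalfont(a)]
\item If $E$ is a Banach lattice, then {\normalfont(i)--(iv)} hold if and only if $F-A$ is quasi-monotone on $I$.
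\item For an arbitrary normal cone, {\normalfont(i)--(iv)} hold if $F$ is quasi-increasing.
\end{enumerate}
\end{theorem}

Part (b) contains \cite[Theorem~1.2]{AD} and is proved by the same iteration. The substance lies in part (a), where no monotone fixed point map is available.

There is little room to weaken the remaining hypotheses. Part (a) fails for a three-dimensional cone that is not a lattice cone (Example~\ref{ex:cone}). On a separable Banach lattice, order regularity is equivalent to the validity of (i) for all quasi-increasing systems on $E\times\mathbb R^2$ (Theorem~\ref{thm:necessity}). We do not know whether order regularity follows from the validity of (i)--(iv) for all such equations on $E$ alone.

The existence argument behind (a) uses neither an order interval nor a lattice. It gives the following theorem of Peano type.

\begin{theorem}\label{thm:peano}
Let $E_+$ be normal and generating. Suppose that $(S(t)x_n)$ converges for every $t>0$ and every norm bounded increasing sequence $(x_n)$. Let $D\subseteq E$ be open and let $F\in C([0,T]\times D,E)$ be such that $F(t,\cdot)-A$ is quasi-monotone on $D$ for each $t$. Then for every $u_0\in D$ there is $T_0\in(0,T]$ such that
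\begin{equation}\label{eq:ivp-t}
  \dot u(t)+Au(t)=F(t,u(t)),\qquad u(0)=u_0
\end{equation}
has a minimal and a maximal mild solution on $[0,T_0]$. If $D=E$ and $F$ is bounded, one can take $T_0=T$.
\end{theorem}

\begin{remark}
(a) Peano's theorem fails in every infinite-dimensional Banach space \cite{Go}. For $A=0$ and quasi-monotone $F$, Lemmert, Schmidt and Volkmann \cite{LSV} proved existence when the norm is order continuous and the cone has an interior point. Sequence spaces and infinite systems are treated in \cite{CLSV,BS}. Theorem~\ref{thm:peano} contains the result of \cite{LSV}, since an interior point makes bounded sets order bounded. It applies, for every positive semigroup, to $L^p$ with $1\le p<\infty$, to the self-adjoint trace class operators, and to all reflexive spaces with a normal generating cone. To our knowledge it is new even for $A=0$ on $L^2(0,1)$. Order continuity alone would not suffice here, as Dieudonn\'e's example $F(x)_n=\sqrt{x_n^+}+1/n$ on $c_0$ shows; compare \cite{Di}.

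(b) Extremal solutions for cones without interior points were studied by Deimling and Lakshmikantham \cite{DL}. Comparison theory for quasi-monotone evolution equations is developed by Martin and Smith \cite{MS} and, for accretive operators, in recent work of Bothe \cite{Bo}. There, existence rests on compactness or on conditions of Lipschitz type.

(c) Our approximate solutions are built as in invariance theory \cite{Pa,MS,Bo}, where it is also standard that quasi-monotonicity allows one to stay above a given solution. The additional observation is that two \emph{approximate} solutions have a common approximate majorant whose error is essentially the sum of their errors. A maximality argument in the spirit of Brezis and Browder \cite{BB} turns this into a Cauchy sequence. Global existence and convergence for unbounded $F$ are then obtained from Ekeland's principle \cite{Ek}.
\end{remark}

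\section{Approximate solutions and their majorants}\label{sec:approx}
This section and the next deal with \eqref{eq:ivp-t}. We assume that $E_+$ is generating, that $\|S(t)\|\le1$, and that the norm is as in Lemma~\ref{lem:norm}. The last two properties can be arranged by scaling and renorming; see the appendix. We measure the failure of $x\le0$ by
\[
  N(x):=\dist(x,-E_+).
\]
By Lemma~\ref{lem:norm}, $N$ is sublinear and increasing, it vanishes exactly on $-E_+$, it satisfies $N(S(t)x)\le N(x)\le\|x\|$, and
\begin{equation}\label{eq:N}
  N(x)=\inf\{\|q\|\colon q\ge0,\ q\ge x\}.
\end{equation}
Let $D\subseteq E$ and $F\in C([0,T]\times D,E)$ with $F(t,\cdot)-A$ quasi-monotone for each $t$. Thus, for $x\le y$ in $D$,
\begin{equation}\label{eq:qm-N}
  N\bigl(S(h)(x-y)+h(F(t,x)-F(t,y))\bigr)=o(h)\qquad(h\downarrow0).
\end{equation}
We fix $u_0\in D$ and suppose that $C,\rho>0$ are such that the closed tube
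\begin{equation}\label{eq:tube}
  Z:=\{(t,x)\in[0,T]\times E\colon\|x-S(t)u_0\|\le Ct+\rho\}
\end{equation}
lies in $[0,T]\times D$ and $\|F\|\le C$ on $Z$.

\begin{definition}[Paths and defects]
A \emph{path} is a right continuous function $u\colon[0,T']\to D$, $0\le T'\le T$, with left limits in $D$. For $0\le s\le t\le T'$ put
\[
  \Delta_u(s,t):=u(t)-S(t-s)u(s)-\int_s^tS(t-r)F(r,u(r))\,dr .
\]
The \emph{defect} $V_u(s,t)$ is the supremum of $\sum_j\|\Delta_u(t_{j-1},t_j)\|$ over all finite partitions of $[s,t]$. We write $V_u(t):=V_u(0,t)$. For $0<\eps\le\rho$, the set $\mathcal A_\eps$ consists of the paths $u$ on $[0,T]$ with graph in $Z$, $u(0)=u_0$ and $V_u(T)<\eps$.
\end{definition}

Solutions have defect zero. Since $\Delta_u(r,t)=\Delta_u(s,t)+S(t-s)\Delta_u(r,s)$ and the semigroup is contractive, refining a partition cannot decrease the sum. Also, $\Delta_u(s,t)\to u(t)-u(t-)$ as $s\uparrow t$. Therefore
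\begin{equation}\label{eq:V}
  V_u(t)=V_u(s)+V_u(s,t),\qquad V_u(t)=V_u(t-)+\|u(t)-u(t-)\| .
\end{equation}
If the graph of $u|_{[0,t)}$ lies in $Z$, then
\begin{equation}\label{eq:increment}
  \|u(t)-S(t-s)u(s)\|\le C(t-s)+V_u(s,t).
\end{equation}
These formulas do not require the final value $u(t)$ to be in $D$.

\begin{lemma}[Common majorants]\label{lem:majorant}
Let $k\ge0$ and let $w_i\colon[0,T_i]\to D$, $1\le i\le k$, be paths with $w_i(0)\le u_0$ and $\sum_iV_{w_i}(T_i)<\eps\le\rho$. For every $\eta>0$ there exists $v\in\mathcal A_\eps$ with
\[
  N(w_i(t)-v(t))\le\eta\qquad(0\le t\le T_i,\ 1\le i\le k).
\]
In particular, $\mathcal A_\eps\neq\emptyset$.
\end{lemma}

\begin{proof}
Put $\alpha_i(t):=V_{w_i}(\min\{t,T_i\})$, $\alpha:=\sum_i\alpha_i$ and $\beta(t):=(1+\eta)\alpha(t)+\eta t$. Decreasing $\eta$ we may assume that $\beta(T)<\eps$. Call a path $v$ on $[0,s]$ \emph{admissible} if $v(0)=u_0$, its graph lies in $Z$, and
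\begin{enumerate}[(1)]
\item $V_v(s)\le\beta(s)$;
\item $N(w_i(r)-v(r))\le\eta$ for all $i$ and all $r\le\min\{s,T_i\}$;
\item $w_i(s)\le v(s)$ for all $i$ with $T_i\ge s$.
\end{enumerate}
The trivial path on $\{0\}$ is admissible. We order the admissible paths by extension. By Zorn's lemma, it suffices to show that every admissible path with $s<T$ has a proper admissible extension and that chains have upper bounds. Both proofs end with the following step.

(I) \emph{Adding an end point.} Let $v$ be defined on $[0,t)$, with $v(0)=u_0$ and graph in $Z$. Suppose that $v$ is a path satisfying (2) on each $[0,s]$ with $s<t$, that $v(t-)$ exists, and that
\begin{equation}\label{eq:budget}
  V_v(t-)+(1+\eta)\sum_{T_i\ge t}N(w_i(t)-v(t-))\le\beta(t).
\end{equation}
By \eqref{eq:N} there are $q_i\ge0$ with $q_i\ge w_i(t)-v(t-)$ and $\|q_i\|\le(1+\eta)N(w_i(t)-v(t-))$; if the right hand side is zero, take $q_i=0$. Set $v(t):=v(t-)+\sum_{T_i\ge t}q_i$. Then (3), and hence (2), holds at $t$. Property (1) follows from \eqref{eq:V} and \eqref{eq:budget}. Finally $(t,v(t))\in Z$ by \eqref{eq:increment}, because $\beta(t)<\rho$. So $v$ is admissible on $[0,t]$.

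(II) \emph{Extension.} Let $v$ be admissible on $[0,s]$, $s<T$, and put $y:=v(s)$. Let $t=s+h\le T$, with $h>0$ so small that $T_i>s$ implies $T_i\ge t$. Define
\[
  v(r):=S(r-s)y+\int_s^rS(r-\sigma)F(s,y)\,d\sigma\qquad(s\le r<t).
\]
The graph stays in $Z$, as $(s,y)\in Z$ and $\|F(s,y)\|\le C$. The continuity of $F$ gives $V_v(t-)\le V_v(s)+o(h)$. By (3) and right continuity, (2) holds on $[s,t)$ for small $h$. If $T_i\ge t$, then
\[
  w_i(t)-v(t-)=\Delta_{w_i}(s,t)+S(h)(w_i(s)-y)+h\bigl(F(s,w_i(s))-F(s,y)\bigr)+o(h).
\]
As $w_i(s)\le y$, \eqref{eq:qm-N} yields $N(w_i(t)-v(t-))\le\alpha_i(t)-\alpha_i(s)+o(h)$. The left hand side of \eqref{eq:budget} is thus at most
\[
  \beta(s)+(1+\eta)(\alpha(t)-\alpha(s))+o(h)=\beta(t)-\eta h+o(h).
\]
Hence (I) applies for small $h$.

(III) \emph{Chains.} The union of a non-empty chain without a largest element is a function $v$ on some $[0,t)$ that is admissible on $[0,s_n]$ for a sequence $s_n\uparrow t$. In particular $V_v(t-)\le\beta(t-)$. By \eqref{eq:increment}, for $s_n\le r<t$,
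\[
  \|v(r)-S(r-s_n)v(s_n)\|\le\theta_n:=C(t-s_n)+V_v(t-)-V_v(s_n),
\]
and $\theta_n\to0$. By Cauchy's criterion $v(t-)$ exists, and $\|v(t-)-S(t-s_n)v(s_n)\|\le\theta_n$. If $T_i\ge t$, then $F(\cdot,w_i(\cdot))$ is bounded on $[0,t]$, so
\[
  w_i(t)-v(t-)=\Delta_{w_i}(s_n,t)+S(t-s_n)(w_i(s_n)-v(s_n))+o(1)\qquad(n\to\infty).
\]
The middle term is negative by (3). Thus $N(w_i(t)-v(t-))\le\alpha_i(t)-\alpha_i(t-)$. This gives \eqref{eq:budget}, and (I) provides an upper bound for the chain.
\end{proof}

\section{Convergence of approximate solutions}\label{sec:convergence}
The solutions we construct are extremal in the following strong sense.

\begin{definition}[Greatest and least solutions]
A solution $u$ on an interval $J$ with $\min J=0$ is a \emph{greatest solution} if $w\le u$ on $[0,T']$ for every solution $w$ on any $[0,T']\subseteq J$ with $w(0)\le u(0)$. \emph{Least solutions} are defined by reversing the inequalities.
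\end{definition}

We write $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$. The next lemma uses only that the semigroup is contractive.

\begin{lemma}[Uniform convergence]\label{lem:uniform}
Let $u_n\colon[0,T]\to E$ have a common value at $0$, and let $\eps,\delta\ge0$. Suppose that for $0\le s\le t\le T$ and $\tau>0$,
\[
  \|u_n(t)-S(t-s)u_n(s)\|\le C(t-s)+\eps,\qquad
  \limsup_{m,n\to\infty}\|S(\tau)(u_n(s)-u_m(s))\|\le\delta .
\]
Then $\limsup_{m,n\to\infty}\|u_n-u_m\|_\infty\le\delta+2\eps$.
\end{lemma}

\begin{proof}
Fix $\tau>0$. For $t<\tau$ we have $\|u_n(t)-u_m(t)\|\le2C\tau+2\eps$. For $t\ge\tau$ choose $s\in\{0,\tau,2\tau,\dots\}$ with $\tau\le t-s<2\tau$. Then
\[
  \|u_n(t)-u_m(t)\|\le\|S(\tau)(u_n(s)-u_m(s))\|+4C\tau+2\eps .
\]
Only finitely many $s$ occur. Let $m,n\to\infty$ and then $\tau\to0$.
\end{proof}

Put $N_\infty(u):=\sup_tN(u(t))$. We call a sequence of paths on $[0,T]$ \emph{almost increasing} if $\sum_nN_\infty(u_n-u_{n+1})<\infty$, \emph{almost decreasing} if $\sum_nN_\infty(u_{n+1}-u_n)<\infty$, and \emph{almost monotone} in either case.

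\begin{proposition}[Extremal solutions]\label{prop:extremal}
In the setting of Section~\ref{sec:approx}, suppose that there is $\kappa\ge0$ such that
\begin{equation}\label{eq:regular}
  \limsup_{m,n\to\infty}\|S(\tau)(u_n(s)-u_m(s))\|\le\kappa\eps
\end{equation}
whenever $0<\eps\le\rho$, $(u_n)$ is an almost monotone sequence in $\mathcal A_\eps$, $s\in[0,T]$ and $\tau>0$. Then \eqref{eq:ivp-t} has a greatest and a least solution on $[0,T]$, and their graphs lie in $Z$.
\end{proposition}

\begin{proof}
The hypotheses are invariant under the reflection $u\mapsto-u$, so it is enough to find a greatest solution. By \eqref{eq:increment} and Lemma~\ref{lem:uniform}, each almost monotone sequence in $\mathcal A_\eps$ satisfies
\begin{equation}\label{eq:osc}
  \limsup_{m,n\to\infty}\|u_n-u_m\|_\infty<K\eps,\qquad K:=\kappa+3.
\end{equation}

(I) Fix $\eps\in(0,\rho]$. There are $u\in\mathcal A_\eps$ and $\eta_0>0$ such that
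\begin{equation}\label{eq:almost-max}
  v\in\mathcal A_\eps,\quad N_\infty(u-v)\le\eta_0\quad\Longrightarrow\quad\|v-u\|_\infty\le K\eps .
\end{equation}
Otherwise, as $\mathcal A_\eps\ne\emptyset$, we could successively choose $u_n\in\mathcal A_\eps$ with $N_\infty(u_n-u_{n+1})\le2^{-n}$ and $\|u_{n+1}-u_n\|_\infty>K\eps$, contrary to \eqref{eq:osc}.

Let $w$ be a path on $[0,T']$ with $w(0)\le u_0$ and $V_w(T')<\eps-V_u(T)$. Lemma~\ref{lem:majorant}, applied to the two paths $u$ and $w$ with $\eta\le\eta_0$, gives a path $v$ to which \eqref{eq:almost-max} applies. Hence
\[
  N(w(t)-u(t))\le N(w(t)-v(t))+\|v(t)-u(t)\|\le\eta+K\eps .
\]
Since $\eta$ is arbitrarily small,
\begin{equation}\label{eq:dominates}
  N(w(t)-u(t))\le K\eps\qquad(0\le t\le T').
\end{equation}

(II) Start with $\eps_1:=\rho$. Given $\eps_n$, choose $u_n\in\mathcal A_{\eps_n}$ as in (I) and set
\[
  \eps_{n+1}:=\tfrac12\bigl(\eps_n-V_{u_n}(T)\bigr)\in(0,\eps_n/2].
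\]
Then \eqref{eq:dominates} applies to $u=u_n$ and $w=u_{n+1}$, so $N_\infty(u_{n+1}-u_n)\le K\eps_n$. Thus $(u_n)$ is almost decreasing. Its $k$-th tail lies in $\mathcal A_{\eps_k}$, and \eqref{eq:osc} shows that it converges uniformly. The limit $u$ has its graph in $Z$. As $\|\Delta_{u_n}(0,t)\|<\eps_n$, dominated convergence shows that $u$ satisfies the integral equation for \eqref{eq:ivp-t}; in particular it is continuous.

If $w$ is a solution on $[0,T']$ with $w(0)\le u_0$, then $V_w(T')=0$. So \eqref{eq:dominates} gives $N(w(t)-u_n(t))\le K\eps_n$ for every $n$, and hence $w\le u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peano}]
By Lemmas~\ref{lem:scaling} and~\ref{lem:norm} we may assume that the semigroup and the norm are as in Section~\ref{sec:approx}. Choose $\rho,C,T_0>0$ such that $F(t,x)$ is defined and bounded by $C$ for $t\le T_0$ and $\|x-u_0\|\le3\rho$. Decrease $T_0$ until $CT_0\le\rho$ and $\|S(t)u_0-u_0\|\le\rho$ on $[0,T_0]$. Then the tube \eqref{eq:tube} over $[0,T_0]$ has the required properties.

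If $D=E$ and $F$ is bounded, we pass instead to the unknown $e^{-\mu t}u(t)$ with $\mu$ large. The semigroup becomes $e^{-\mu t}S(t)$ and the non-linearity becomes $e^{-\mu t}F(t,e^{\mu t}x)$, which is still bounded. Condition \eqref{eq:qm} persists because $e^{-\mu h}S(h)d+hf=e^{-\mu h}(S(h)d+hf)+o(h)$. After renorming, we can thus use a tube over all of $[0,T]$.

It remains to verify \eqref{eq:regular}; we do so with $\kappa=0$. Let $(u_n)$ be almost increasing in $\mathcal A_\eps$ and put $x_n:=u_n(s)$. By \eqref{eq:N} there are $q_n\ge x_n-x_{n+1}$ with $\sum\|q_n\|<\infty$. The sequence $x_n+\sum_{k<n}q_k$ is increasing and bounded, so its image under $S(\tau)$ converges. Hence $(S(\tau)x_n)$ converges. In the almost decreasing case consider $-x_n$.
\end{proof}

\section{Local solutions in an order interval}\label{sec:local}
In this section $E$ is a Banach lattice, the hypotheses of Theorem~\ref{thm:main} hold, and $F-A$ is quasi-monotone on $I$. By Lemmas~\ref{lem:scaling} and~\ref{lem:norm} we assume that the semigroup is contractive for the lattice norm. Then $N(x)=\|x^+\|$.

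The continuous retraction $Px:=(x\vee\lo)\wedge\up$ of $E$ onto $I$ satisfies
\begin{equation}\label{eq:P}
  x-Px=(x-\up)^+-(\lo-x)^+,\qquad(Px-Py)^+\le(x-y)^+ .
\end{equation}
If $x\le y$, then $Px\le Py$ and $S(h)(y-x)\ge S(h)(Py-Px)$. Consequently $F\circ P-A$ is quasi-monotone on all of $E$. Paths and defects now refer to $D=E$ and the non-linearity $F\circ P$.

\begin{lemma}[Confinement]\label{lem:confine}
Let $u$ be a path on $[0,T]$ with $u(0)\in I$ and finite defect. Then $\|u(t)-Pu(t)\|\le2V_u(t)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{eq:P} and symmetry it suffices to prove that $\omega(t):=N(u(t)-\up)-V_u(t)\le0$. Fix $t<T$ and put $x:=u(t)$. We have $x\le Px+(x-\up)^+$, and $\up\ge S(h)\up+hF(\up)+o(h)$ by Lemma~\ref{lem:weak}. Therefore
\begin{align*}
  u(t+h)-\up\le{}&S(h)(x-\up)^++\Delta_u(t,t+h)\\
  &+S(h)(Px-\up)+h\bigl(F(Px)-F(\up)\bigr)+o(h).
\end{align*}
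Applying $N$ and using \eqref{eq:qm-N} for the pair $Px\le\up$, we get $\omega(t+h)\le\omega(t)+o(h)$. Moreover, $\omega(t)\le\omega(t-)$ for $t>0$ by \eqref{eq:V}, and $\omega(0)=0$.

Given $\eta>0$, let $t_1$ be the supremum of all $t$ such that $\omega(s)\le\eta s$ on $[0,t]$. The estimate from the left gives $\omega(t_1)\le\eta t_1$, and the estimate from the right then forces $t_1=T$. Now let $\eta\to0$.
\end{proof}

\begin{proposition}[Local extremal solutions]\label{prop:local}
For every $z\in I$ there are $\rho,T,C>0$ with the following property. If $u_0\in I$ and $\|u_0-z\|\le\rho$, then \eqref{eq:ivp} has a greatest and a least solution on $[0,T]$, and both satisfy
\begin{equation}\label{eq:local}
  \|u(t)-S(t-s)u(s)\|\le C(t-s)\qquad(0\le s\le t\le T).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\rho$ and $C$ such that $\|F(Px)\|\le C$ for $\|x-z\|\le4\rho$. Then choose $T$ with $CT\le\rho$ and $\|S(t)z-z\|\le\rho$ on $[0,T]$. For each $u_0$ as in the statement, $F\circ P$ is bounded by $C$ on the tube \eqref{eq:tube}.

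We verify \eqref{eq:regular} with $\kappa=4$. Let $(u_n)$ be almost increasing in $\mathcal A_\eps$ and put $x_n:=Pu_n(s)$. By \eqref{eq:P}, $\sum_n\|(x_n-x_{n+1})^+\|<\infty$. For fixed $k$, the elements $y_n:=x_k\vee\dots\vee x_n$, $n\ge k$, form an increasing sequence in $I$, and
\[
  0\le y_n-x_n\le\sum_{j\ge k}(x_j-x_{j+1})^+ .
\]
By order regularity $(S(\tau)y_n)$ converges. The sum on the right tends to zero as $k\to\infty$, so $(S(\tau)x_n)$ is a Cauchy sequence. Since $\|u_n(s)-x_n\|\le2\eps$ by Lemma~\ref{lem:confine}, \eqref{eq:regular} follows. For almost decreasing sequences use infima.

Proposition~\ref{prop:extremal} gives a greatest and a least solution for $F\circ P$, and they satisfy \eqref{eq:local}. By Lemma~\ref{lem:confine} they take their values in $I$, so they solve \eqref{eq:ivp}.
\end{proof}

\section{Global solutions and convergence to equilibria}\label{sec:global}
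Since $F$ may be unbounded on $I$, it is not evident that a solution has a limit at the end of its interval of existence. We prove this by squeezing the solution between asymptotic bounds. The same argument gives convergence as $t\to\infty$.

\begin{proposition}[Existence of limits]\label{prop:limit}
Under the assumptions of Section~\ref{sec:local}, let $u$ be a solution on $[0,b)$. Suppose that $b<\infty$, or that $b=\infty$ and $u$ is monotone. Then $\lim_{t\uparrow b}u(t)$ exists.
\end{proposition}

\begin{proof}
Consider the sets of asymptotic upper and lower bounds
\[
  \Phi:=\Bigl\{\varphi\in I\colon\lim_{t\uparrow b}N(u(t)-\varphi)=0\Bigr\},\qquad
  \Psi:=\Bigl\{\psi\in I\colon\lim_{t\uparrow b}N(\psi-u(t))=0\Bigr\}.
\]
They are closed, $\up\in\Phi$, $\lo\in\Psi$, and $\psi\le\varphi$ for all $(\varphi,\psi)\in\Phi\times\Psi$. By Ekeland's principle \cite{Ek}, for a continuous function $\Theta\ge0$ on a non-empty complete metric space there is a point $\xi$ with $\Theta(\xi')\ge\Theta(\xi)-\frac12d(\xi,\xi')$ for all $\xi'$. We thus find $(\varphi,\psi)\in\Phi\times\Psi$ such that
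\begin{equation}\label{eq:ekeland}
  \|\varphi'-\psi'\|\ge\|\varphi-\psi\|-\tfrac12\max\{\|\varphi'-\varphi\|,\|\psi'-\psi\|\}
\end{equation}
for all $(\varphi',\psi')\in\Phi\times\Psi$. Put $g:=\varphi-\psi\ge0$. It suffices to show that $g=0$, for then $u(t)\to\varphi$.

Choose $\rho,T,C$ such that the conclusion of Proposition~\ref{prop:local} holds for both $z=\varphi$ and $z=\psi$. Fix $\theta\in(0,1)$ with $\theta\|g\|<\rho$ and define elements of $I$ by
\[
  \overline x_s:=u(s)\vee(\varphi-\theta g),\qquad\underline x_s:=u(s)\wedge(\psi+\theta g).
\]
The distance $\zeta(s)$ between $u(s)$ and $(u(s)\vee\psi)\wedge\varphi$ tends to zero as $s\uparrow b$. For every $x\in[\psi,\varphi]$ we have
\begin{gather*}
  x\vee(\varphi-\theta g)\in[\varphi-\theta g,\varphi],\qquad x\wedge(\psi+\theta g)\in[\psi,\psi+\theta g],\\
  0\le\bigl(x\vee(\varphi-\theta g)\bigr)-\bigl(x\wedge(\psi+\theta g)\bigr)\le(1-\theta)g .
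\end{gather*}
It follows that
\[
  \|\overline x_s-\varphi\|,\ \|\underline x_s-\psi\|\le\theta\|g\|+\zeta(s),\qquad
  \|\overline x_s-\underline x_s\|\le(1-\theta)\|g\|+2\zeta(s).
\]
For $s$ sufficiently near $b$ we therefore have, on $[0,T]$, a greatest solution $\overline y_s$ starting at $\overline x_s$ and a least solution $\underline y_s$ starting at $\underline x_s$. Since $u(s+\cdot)$ is a solution and $\underline x_s\le u(s)\le\overline x_s$,
\begin{equation}\label{eq:sandwich}
  \underline y_s(h)\le u(s+h)\le\overline y_s(h)\qquad(0\le h\le T,\ s+h<b).
\end{equation}
By \eqref{eq:local} and contractivity, for all $h\in[0,T]$,
\begin{equation}\label{eq:gap}
\begin{aligned}
  \|\overline y_s(h)-\varphi\|&\le\theta\|g\|+\zeta(s)+Ch+\|S(h)\varphi-\varphi\|,\\
  \|\underline y_s(h)-\psi\|&\le\theta\|g\|+\zeta(s)+Ch+\|S(h)\psi-\psi\|,\\
  \|\overline y_s(h)-\underline y_s(h)\|&\le(1-\theta)\|g\|+2\zeta(s)+2Ch .
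\end{aligned}
\end{equation}
For small $h>0$ we now define a new pair $(\varphi_h,\psi_h)\in\Phi\times\Psi$.

If $b<\infty$, let $\varphi_h:=\overline y_{b-h}(h)$ and $\psi_h:=\underline y_{b-h}(h)$. These belong to $\Phi$ and $\Psi$ by \eqref{eq:sandwich} and the continuity of $\overline y_{b-h}$ and $\underline y_{b-h}$.

If $b=\infty$ and $u$ is monotone, then $(\overline x_n)$ is a monotone sequence. Hence so is $(\overline y_n(t))$ for each $t\in[0,T]$. For $0<\tau<h$ the element $\overline y_n(h)$ is within $C\tau$ of $S(\tau)\overline y_n(h-\tau)$, which converges by order regularity. So $\varphi_h:=\lim_n\overline y_n(h)$ exists. By \eqref{eq:sandwich}, $N(u(n+h)-\varphi_h)\to0$. As $t\mapsto N(u(t)-\varphi_h)$ is monotone, $\varphi_h\in\Phi$. In the same way $\psi_h:=\lim_n\underline y_n(h)$ exists and belongs to $\Psi$.

In both cases we insert $(\varphi_h,\psi_h)$ into \eqref{eq:ekeland}, use \eqref{eq:gap} and let $h\downarrow0$. The result is $(1-\theta)\|g\|\ge(1-\theta/2)\|g\|$. Hence $g=0$.
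\end{proof}

The passage to equilibria follows \cite[Section~5]{AD}. It is valid for any normal cone.

\begin{lemma}\label{lem:conclusion}
Suppose that \eqref{eq:ivp} has a greatest and a least solution on $[0,\infty)$ for every $u_0\in I$, and that monotone solutions converge as $t\to\infty$. Then {\normalfont(i)--(iv)} of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
Assertions (i)--(iii) are immediate from the definition of greatest and least solutions. For $s\ge0$ the translate $U_{\min}(s+\cdot)$ is a solution, so it dominates $U_{\min}$. Thus $U_{\min}$ is increasing and has a limit $u_*$. Letting $s\to\infty$ in the integral equation for the translate gives
\[
  u_*=S(t)u_*+\int_0^tS(r)F(u_*)\,dr .
\]
Dividing by $t$ and letting $t\downarrow0$, we find that $u_*\in D(A)$ and $Au_*=F(u_*)$. Every equilibrium in $I$ is a constant solution, so it dominates $U_{\min}$ and therefore $u_*$. The argument for $U_{\max}$ is symmetric.
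\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $F-A$ be quasi-monotone and $u_0\in I$. Let $b$ be the supremum of all $T$ for which a greatest solution on $[0,T]$ exists. By Proposition~\ref{prop:local}, $b>0$. Greatest solutions are unique and remain greatest when restricted, so together they define a greatest solution $u$ on $[0,b)$.

Suppose that $b<\infty$. By Proposition~\ref{prop:limit}, $u$ extends to a solution on $[0,b]$, and by continuity the extension is greatest. Continue it by the local greatest solution starting at $u(b)$. Any solution $w$ that starts below $u_0$ and exists beyond $b$ has $w(b)\le u(b)$, so the continued solution is again greatest. This contradicts the choice of $b$. Least solutions are treated in the same way. Now Proposition~\ref{prop:limit} and Lemma~\ref{lem:conclusion} give (i)--(iv).

The converse is the usual necessity argument; compare \cite{Uh}. Assume (i) and (ii), and let $u,v$ be the maximal solutions starting at $x\le y$. By \eqref{eq:mild},
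\[
  0\le v(h)-u(h)=S(h)(y-x)+h(F(y)-F(x))+o(h),
\]
which is \eqref{eq:qm}.

(b) By Lemmas~\ref{lem:scaling} and~\ref{lem:norm} we may assume that $F$ is increasing and the semigroup is contractive. By normality, $\|F\|\le C$ on $I$ for some $C$. Denote the right hand side of \eqref{eq:mild} by $G(u)(t)$. The map $G$ is increasing, and by Lemma~\ref{lem:weak} it leaves $C([0,\infty),I)$ invariant. Hence the iterates $w_n:=G^n(\up)$, $n\ge1$, decrease. By order regularity they satisfy the hypotheses of Lemma~\ref{lem:uniform} with $\eps=\delta=0$. So they converge locally uniformly to a solution. If $w$ is a solution with $w(0)\le u_0$, then $w\le G(w)$, and by induction $w\le w_n$. The limit is therefore a greatest solution. Starting from $\lo$ gives a least solution.

Let $u$ be a monotone solution and $t_n\uparrow\infty$. For each $\tau>0$ and large $n$, $u(t_n)$ is within $C\tau$ of $S(\tau)u(t_n-\tau)$, which converges. Thus $(u(t_n))$ is a Cauchy sequence, and $\lim_{t\to\infty}u(t)$ exists. Lemma~\ref{lem:conclusion} completes the proof.
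\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}
We begin with two examples. The first shows that part (a) of Theorem~\ref{thm:main} does not extend to all normal cones.

\begin{example}\label{ex:cone}
Let $E$ be the space of symmetric $2\times2$ matrices with the positive semi-definite cone, and let $A=0$, $\lo=0$ and $\up=\diag(1,0)$. Then $I=\{\xi\up\colon0\le\xi\le1\}$. Define
\[
  F(\xi\up):=\xi(1-\xi)\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Both end points of $I$ are equilibria. For $d>0$ and $c\in\mathbb R$, the matrix $\left[\begin{smallmatrix}d&hc\\hc&0\end{smallmatrix}\right]$ becomes positive semi-definite on adding $\diag(0,h^2c^2/d)$. So $F$ is quasi-monotone on $I$. However, no solution starts at $\up/2$, because $F(\up/2)$ is not parallel to $I$.
\end{example}

Neither eventual compactness nor compactness of the resolvent can replace order regularity. To see this we place a well known example of non-existence in a moving frame.

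\begin{example}
Let $E=\{u\in C([0,1])\colon u(0)=0\}$ with the right shift semigroup, so that $Au=u'$. The resolvent is compact and $S(1)=0$. Let $F(u):=\sign(u)\sqrt{|u|}$, $\up(x):=x^2$ and $\lo:=-\up$. Then $F$ is increasing and \eqref{eq:subsuper} holds. Take $u_0(x):=x^2(x-\frac12)$. Integrating along characteristics, a solution would satisfy
\[
  u(t)(x+t)=\sign\bigl(x-\tfrac12\bigr)\Bigl(\sqrt{|u_0(x)|}+\tfrac t2\Bigr)^2\qquad\bigl(0<x\le1-t,\ x\ne\tfrac12\bigr).
\]
For $0<t<\frac12$ this function has a jump, so there is no solution.
\end{example}

We now show that some failure of this kind always occurs without order regularity. Put $\hat E:=E\times\mathbb R^2$, $\hat A:=A\oplus0$ and $\hat I:=I\times[0,1]^2$. Let $\mathcal F$ be the set of all $\hat F\in C(\hat I,\hat E)$ for which the end points of $\hat I$ are a weak sub- and a weak super-solution.

\begin{theorem}[Necessity of order regularity]\label{thm:necessity}
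Let $E$ be a separable Banach lattice, and suppose that \eqref{eq:subsuper} holds for at least one quasi-increasing map $F_0\colon I\to E$. The following statements are equivalent.
\begin{enumerate}[\normalfont(a)]
\item The semigroup $(S(t))_{t\ge0}$ is order regular on $I$.
\item Assertions {\normalfont(i)--(iv)} hold on $\hat I$ for every $\hat F\in\mathcal F$ with $\hat F-\hat A$ quasi-monotone.
\item Assertion {\normalfont(i)} holds on $\hat I$ for every quasi-increasing $\hat F\in\mathcal F$.
\end{enumerate}
\end{theorem}

The two scalar unknowns will serve as a clock that moves through mutually incomparable states. The last step of the proof is modelled on the fact that a separable, countably order complete space with normal cone has order continuous norm; see \cite{Gl}.

\begin{proof}
Theorem~\ref{thm:main} shows that (a) implies (b), and (b) clearly implies (c). Assume that (c) holds and (a) fails.

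(I) \emph{Reduction.} Scaling in the component $E$ does not affect (c). So we may assume that $F_0$ is increasing and that the semigroup is exponentially stable and contractive. Let $f:=F_0(\lo)$ and $v:=A^{-1}f$. Then $A\lo\le f\le A\up$ weakly, and letting $t\to\infty$ in Lemma~\ref{lem:weak} gives $v\in I$. Since $x=(x\vee v)+(x\wedge v)-v$, order regularity fails on $[v,\up]$ or on $[\lo,v]$. After a reflection we may assume the former.

Put $m:=\up-v$ and $R(t):=e^{-t}S(t)$. By Lemma~\ref{lem:weak}, $R(t)m\le m$. Taking differences along a sub-sequence of an offending monotone sequence, we find $t_0,\delta>0$ and $d_n\ge0$ with
\begin{equation}\label{eq:dn}
  d_1+\dots+d_n\le m,\qquad\|R(t_0)d_n\|\ge\delta\qquad(n\in\mathbb N).
\end{equation}
For an increasing sequence $(x_n)$ in $[0,m]$, let $Y$ be the set of all $y\colon(0,\infty)\to E$ with
\[
  y(t)=R(t-s)y(s),\qquad R(t)x_n\le y(t)\le m\qquad(0<s\le t,\ n\in\mathbb N).
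\]
In (II)--(IV) we prove that $Y$ has a least element.

(II) \emph{The non-linearity.} Let $\sigma(t):=1-e^{-t}$, $a:=\sigma^2$ and $\lambda:=\dot a/a$. Choose $s_n\downarrow0$ so rapidly that the intervals $J_n:=[s_n/(2n),2s_n]$ are disjoint subsets of $(0,1)$ and
\begin{equation}\label{eq:sn}
  \sum_n\log(4n)\sup\{\|x_n-R(t)x_n\|\colon\sigma(t)\le2s_n\}<\infty .
\end{equation}
Let $\chi_n$ be the continuous function that equals $1$ on $[s_n/n,s_n]$, vanishes outside $J_n$ and is affine on the two remaining intervals. Then $|s\chi_n'(s)|\le2$. Put $\xi(s):=\sum_n\chi_n(s)x_n\in[0,m]$. For $w\in E$ define $H(0,w):=0$ and
\[
  H(s,w):=2(1-s)\Bigl[\Bigl(\frac{w^+}{s}\wedge sm\Bigr)\vee s\xi(s)\Bigr]\qquad(0<s\le1).
\]
We have $0\le H(s,w)\le2s(1-s)m\le m$, and $H$ is continuous and increasing in $w$. When $s$ is changed to $s'$, the first term in the square bracket changes in modulus by at most $|s-s'|m$; this is a lattice inequality that can be checked in $\mathbb R$. The second term changes by at most $3|s-s'|m$. Hence $|H(s,w)-H(s',w)|\le8|s-s'|m$. With $Qx:=x^+\wedge m$, set
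\[
  \hat F(u,\sigma_1,\sigma_2):=\Bigl(f-(u-v)+Q\bigl[H(\sigma_1,u-v)+8(\sigma_1+\sigma_2-1)m\bigr],\ 1-\sigma_1,\ -\sigma_2\Bigr).
\]
Then $\hat F$ plus the identity is increasing. The first component of $\hat F$ is at least $f$ at $(\lo,0,0)$ and at most $f$ at $(\up,1,1)$, so $\hat F\in\mathcal F$.

The solutions starting at $(v,0,1)$ are the functions $(v+w,\sigma,1-\sigma)$, where $w(0)=0$ and $w$ is a mild solution of
\begin{equation}\label{eq:w}
  \dot w+(A+1)w=H(\sigma(t),w)=\dot a(t)\Bigl[\Bigl(\frac{w^+}{a(t)}\wedge m\Bigr)\vee\xi_t\Bigr],\qquad\xi_t:=\xi(\sigma(t)).
\end{equation}
The right hand side lies between $\dot a\xi_t$ and $\dot am$. So the inequalities $0\le w\le am$, once valid, persist for all later times. For such solutions the product rule (applied in the weak formulation, \cite[Proposition~2.1]{AD}) shows that \eqref{eq:w} is equivalent, for positive times, to the following equation for $z:=w/a$:
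\begin{equation}\label{eq:z}
  z(t)=R(t-s)z(s)+\int_s^tR(t-r)\lambda(r)(\xi_r-z(r))^+\,dr\qquad(0<s\le t).
\end{equation}
Thus the solutions starting at $(v,0,1)$ correspond, preserving order, to the elements of the set $X$ of continuous solutions $z\colon(0,\infty)\to[0,m]$ of \eqref{eq:z}. By (c), $X$ has a least element. It remains to find an increasing map from $X$ onto $Y$.

(III) \emph{A map from $X$ to $Y$.} Let $z\in X$. Define $t_k'\le t_k$ by $\sigma(t_k')=s_k/k$ and $\sigma(t_k)=s_k$. For $k\ge n$, \eqref{eq:w} gives
\[
  z(t_k)\ge\frac1{a(t_k)}\int_{t_k'}^{t_k}\dot a(r)R(t_k-r)x_n\,dr ,
\]
and the right hand side tends to $x_n$ as $k\to\infty$. Since $z(t)\ge R(t-t_k)z(t_k)$, we obtain $z(t)\ge R(t)x_n$ for all $t>0$ and all $n$. This implies $z(r)\ge R(r)\xi_r$, so by \eqref{eq:z},
\begin{equation}\label{eq:gamma}
  \|z(t)-R(t-s)z(s)\|\le\gamma(t):=\int_0^t\lambda(r)\|\xi_r-R(r)\xi_r\|\,dr .
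\end{equation}
The integral of $\lambda$ over $\sigma^{-1}(J_n)$ is $2\log(4n)$. By \eqref{eq:sn}, $\gamma$ is finite and $\gamma(t)\to0$ as $t\downarrow0$. Therefore
\[
  z^0(t):=\lim_{s\downarrow0}R(t-s)z(s)
\]
exists. Clearly $z^0\in Y$, and $z\mapsto z^0$ is increasing.

(IV) \emph{Surjectivity.} Let $y\in Y$. For $t\ge1/k$ the right hand side of \eqref{eq:w} is increasing and uniformly Lipschitz in $w$. By Picard iteration, \eqref{eq:w} is uniquely solvable on $[1/k,\infty)$, and the solution is increasing in the initial value. Let $az_k$ be the solution with $z_k(1/k)=y(1/k)$. Then $z_k$ satisfies \eqref{eq:z} for $s\ge1/k$, and $y\le z_k\le m$. In particular $z_k(r)\ge R(r)\xi_r$. Hence \eqref{eq:gamma} applies to $z_k$ and gives $\|z_k(t)-y(t)\|\le\gamma(t)$.

For $l>k$ we have $z_l(1/k)\ge y(1/k)=z_k(1/k)$, so $z_l\ge z_k$ on $[1/k,\infty)$. The integrand in \eqref{eq:z} is decreasing in $z$. Therefore
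\[
  0\le z_l(t)-z_k(t)\le R(t-1/k)\bigl(z_l(1/k)-y(1/k)\bigr),
\]
and $\|z_l(t)-z_k(t)\|\le\gamma(1/k)$. So $(z_k)$ converges to some $z\in X$ with $\|z(t)-y(t)\|\le\gamma(t)$ for all $t>0$. It follows that $z^0=y$. We conclude that $Y$ has a least element.

(V) \emph{Contradiction to separability.} Let $(r_k)$ enumerate $\mathbb Q$. For $\theta\in\mathbb R$ let $x_n^\theta$ be the sum of those $d_k$ with $k\le n$ and $r_k<\theta$. Let $y_\theta$ be the least element of the corresponding set $Y_\theta$. If $\theta<r_j<\theta'$, then $x_n^\theta+d_j\le x_n^{\theta'}$ for $n\ge j$. Hence $y_{\theta'}-R(\cdot)d_j\in Y_\theta$, and so
\[
  y_{\theta'}(t_0)-y_\theta(t_0)\ge R(t_0)d_j\ge0 .
\]
By \eqref{eq:dn}, the uncountably many vectors $y_\theta(t_0)$ have mutual distance at least $\delta$. This is impossible in a separable space.
\end{proof}

\section{Applications}
We first give semigroups to which neither of the two hypotheses in \cite{AD} applies, and then non-linearities that are not quasi-increasing.

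\begin{example}[Order regular semigroups]
(a) Let $(S(t))$ be the heat semigroup on $C_0(\mathbb R^d)$. For $t>0$ the set $S(t)[\lo,\up]$ is equi-continuous and lies between two functions that vanish at infinity. By the Arzel\`a--Ascoli theorem it is relatively compact. So the semigroup is order regular on every order interval, although it is not compact and the norm is not order continuous.

(b) Order regularity passes to finite products. For instance, it holds on $C(\bar\Omega)\times L^p(\Omega)$, $1\le p<\infty$, for the product of a compact positive semigroup and an arbitrary positive semigroup.
\end{example}

In the remaining examples $\Omega$ is a finite measure space and $1\le p<\infty$. All semigroups on $L^p(\Omega)$ are assumed positive with $S(t)1\le1$, so that $A1\ge0$ weakly. No smoothing or irreducibility is needed; transport, non-local dispersal and $A=0$ are allowed.

\begin{example}[Non-local growth with strong absorption]
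Let $K$ be a positive operator on $L^p(\Omega)$ with $K1\le1$. Let $f\in C([0,1]^2)$ be increasing in its second variable, with $f(0,0)\ge0\ge f(1,1)$. Then $F(u):=f(u,Ku)$ is continuous on $[0,1]\subseteq L^p(\Omega)$ and satisfies \eqref{eq:subsuper}. It is quasi-monotone by Lemma~\ref{lem:criteria}, so (i)--(iv) hold. An instance is
\[
  \dot u+Au=a(1-u)Ku-b\sqrt u,\qquad a,b>0 .
\]
Here $F(\eps1)-F(0)\le a\eps-b\sqrt\eps$, so $F$ is not quasi-increasing.
\end{example}

\begin{example}[Competition with continuous kinetics]
Consider the system $\dot u_k+A_ku_k=f_k(u_1,u_2)$, $k=1,2$, with $f_k\in C([0,M]^2)$. Suppose that $f_1$ is decreasing in $u_2$, that $f_2$ is decreasing in $u_1$, and that
\[
  f_1(M,0)\le0\le f_1(0,M),\qquad f_2(0,M)\le0\le f_2(M,0).
\]
As is customary, we order $L^p(\Omega)^2$ by the cone $L^p_+\times(-L^p_+)$, which makes it a Banach lattice. By Lemma~\ref{lem:criteria}, applied after changing the sign of $u_2$, assertions (i)--(iv) hold with $\lo=(0,M)$ and $\up=(M,0)$. This includes the Lotka--Volterra system of \cite[Section~8.2]{AD}. It also admits interaction terms such as $-u_1^\alpha u_2$ in $f_1$ with $0<\alpha<1$.
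\end{example}

\appendix
\section{Appendix: Scaling, norms and positivity}
We collect the standard facts used above.

\begin{lemma}[Scaling]\label{lem:scaling}
Let $\mu\in\mathbb R$. Replacing $A$ by $A+\mu$ and $F(x)$ by $F(x)+\mu x$ preserves solutions, equilibria, order regularity, and conditions \eqref{eq:subsuper} and \eqref{eq:qm}.
\end{lemma}

\begin{proof}
For continuous $u$ and $f$, the function $u$ is a mild solution of $\dot u+Au=f$ if and only if $\frac d{dt}\langle v',u\rangle+\langle A'v',u\rangle=\langle v',f\rangle$ for all $v'\in D(A')$; see \cite[Proposition~2.1]{AD}. This settles the claim on solutions, also for time-dependent $F$. For \eqref{eq:qm} note that $e^{-\mu h}S(h)d+h\mu d=S(h)d+o(h)$. The other claims are obvious.
\end{proof}

Norms with property \eqref{eq:riesz} below, and the half-norm $N$, are discussed in \cite{BR}.

\begin{lemma}[Renorming]\label{lem:norm}
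A bounded positive semigroup is contractive for some equivalent norm. If $E_+$ is generating, this norm can be chosen such that
\begin{equation}\label{eq:riesz}
  \|x\|=\inf\{\|y\|\colon-y\le x\le y\}.
\end{equation}
Then $N(x)=\dist(x,-E_+)$ has the properties listed in Section~\ref{sec:approx}. If $E$ is a Banach lattice, the new norm is a lattice norm and $N(x)=\|x^+\|$.
\end{lemma}

\begin{proof}
The semigroup is contractive for $\|x\|_1:=\sup_t\|S(t)x\|$. If $E_+$ is generating, put $\|x\|_2:=\inf\{\|y\|_1\colon\pm x\le y\}$. Normality gives $\|x\|_1\le c\|x\|_2$. A reverse estimate holds because every $x$ is a difference of two positive elements of norm at most $c'\|x\|_1$; see \cite[Proposition~1.1.2]{BR}. By positivity the semigroup is contractive for $\|\cdot\|_2$. If $\pm x\le y$, then $\|x\|_2\le\|y\|_2\le\|y\|_1$. This proves \eqref{eq:riesz} for $\|\cdot\|_2$, and on a lattice \eqref{eq:riesz} says that the norm is a lattice norm.

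By definition $N(x)=\inf\{\|y\|\colon y\ge x\}$, and by \eqref{eq:riesz} the infimum may be restricted to $y\ge0$. This is \eqref{eq:N}. The remaining properties follow at once from these formulas and the closedness of $E_+$.
\end{proof}

\begin{lemma}\label{lem:weak}
If $Ax\ge f$ weakly, then $S(t)x+\int_0^tS(s)f\,ds\le x$ for all $t\ge0$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma~2.3]{AD}. If $v'\in D(A')$ is positive, then so is $S(s)'v'\in D(A')$, and
\[
  \Bigl\langle v',S(t)x-x+\int_0^tS(s)f\,ds\Bigr\rangle
  =\int_0^t\bigl(\langle S(s)'v',f\rangle-\langle A'S(s)'v',x\rangle\bigr)\,ds\le0 .
\]
A vector on which all positive $v'\in D(A')$ are non-negative belongs to $E_+$; see \cite[Corollary~A.2]{AD}.
\end{proof}

\begin{lemma}[Criteria for quasi-monotonicity]\label{lem:criteria}
Let $D\subseteq E$ and $F\colon D\to E$.
\begin{enumerate}[\normalfont(a)]
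\item If $F$ is quasi-increasing, it is quasi-monotone. If $F$ is quasi-monotone, so is $F-A$.
\item Let $E=L^p(\Omega)$, $1\le p<\infty$. Suppose that for all $x\le y$ in $D$ we have $F(x)\le F(y)$ almost everywhere on the set where $x=y$. Then $F$ is quasi-monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=y-x\ge0$ and $f:=F(y)-F(x)$. Quasi-monotonicity of $F$ means that $\dist(\mu d+f,E_+)\to0$ as $\mu\to\infty$. This is clear for quasi-increasing $F$. In case (b) it follows by dominated convergence, since $(\mu d+f)^-\downarrow0$ almost everywhere.

Now let $F$ be quasi-monotone and $\eta>0$. Choose $\mu>0$ and $r\in E$ with $\|r\|\le\eta$ and $\mu d+f+r\ge0$. For $0<h\le1/\mu$ we have $d+h(f+r)\ge0$, and
\[
  S(h)d+hf=S(h)\bigl(d+h(f+r)\bigr)-hr+o(h).
\]
So the upper limit in \eqref{eq:qm} is at most $\eta$.
\end{proof}

\end{document}
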